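\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gl}{\mathrm{gl}}

\begin{document}

\title{Orientations for $p$-adic Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A closed manifold satisfies Poincar\'e duality with coefficients in any ring spectrum $R$, as long as one twists by its tangent sphere bundle \cite{Atiyah}. Removing the twist takes a Thom class, and the classical theory of Thom classes has two pleasant features. First, an oriented manifold is automatically oriented in K-theory at every odd prime, even if it is only a topological manifold \cite{Sullivan}. Second, for the most familiar theories the remaining obstructions disappear on a connective cover of $BO$: a spin structure is enough for $KO$ \cite{ABS}, and a string structure for $tmf$ \cite{AHR}.

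A torsion-free compact $p$-adic Lie group $G$ also satisfies Poincar\'e duality \cite{Lazard,Serre}. Clausen recently identified the twist for spectrum coefficients \cite{Clausen}. It is the sphere $\Sph^{\ad}$ which his $p$-adic J-homomorphism \cite{ClausenJ} attaches to the adjoint representation. This leaves the problem of Thom classes. Beaudry, Goerss, Hopkins and Stojanoska \cite{BGHS} handle it for certain finite subgroups of the Morava stabilizer group by passing to real representations. The last remark of \cite{Clausen} asks what can be said about the $p$-adic J-homomorphism itself.

We show that both classical features fail $p$-adically, and we find the structure which does give a Thom isomorphism in K-theory. Call $G$ \emph{orientable} if its adjoint representation has determinant $1$, so that duality with $\Z_p$-coefficients is untwisted.

\begin{theorem}\label{A}
For every prime $p$ and every $n\geq1$ there is a torsion-free, solvable, orientable pro-$p$ Lie group $G$, of some dimension $d$, such that:
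\begin{enumerate}
\item the Milnor operation $Q_n:H^{d-2p^n+1}(G;\F_p)\to H^d(G;\F_p)$ is nonzero;
\item $G$ is not $R$-orientable for any $p$-complete ring spectrum $R$ with $K(n)_*R\neq0$.
\end{enumerate}
\end{theorem}

So a ring spectrum which orients all of these groups is $K(n)$-acyclic for every $n\geq 1$. In particular no K-theory, Morava K-theory or Morava E-theory does so.

Wall asked whether every finitely presented Poincar\'e duality group comes from a closed manifold \cite{Wall}. The first test is whether its Spivak fibration comes from a topological bundle. Our examples show that the pro-$p$ version of the question already fails this test.

\begin{theorem}\label{B}
For every prime $p$ there is a torsion-free, solvable, orientable pro-$p$ Lie group $G$ such that no map $M\to BG$ from a closed oriented topological manifold is an isomorphism on $\F_p$-cohomology. For odd $p$ one can arrange more: every map to $BG$ from a closed oriented topological manifold of dimension $\dim G$ has degree $0$ modulo $p$.
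\end{theorem}

One might hope to repair this with an analog of spin or string structures. That does not work either.

\begin{theorem}\label{C}
Let $R$ be a $p$-complete $E_\infty$-ring with $L_{K(1)}R\neq0$, for instance $KU$, $KO$, $tmf$, $MU$ or a Morava E-theory. Then the $p$-adic J-homomorphism has no Thom class with coefficients in $R$ on any connective cover of $BGL_\infty(\Z_p)^+$.
\end{theorem}

What does help is a bilinear form. Write $K$ for $p$-complete complex K-theory.

\begin{theorem}\label{D}
Let $G$ be a compact $p$-adic Lie group and $V$ a continuous representation over $\Q_p$.
\begin{enumerate}
\item $\Sph^{V\oplus V^*}$ is $K$-orientable.
\item Suppose $G$ preserves a lattice in $V$ together with a perfect alternating form on it. Then there is a class $\tau\in H^3(G;\Z_p)$ with $2\tau=0$ such that $K\otimes\Sph^V$ is K-theory twisted by $\tau$. Moreover $\Sph^V$ is $K$-orientable if and only if $\tau=0$.
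\item If $p$ is odd and $V\simeq V^*$, then $\Sph^V$ is $K$-orientable if and only if $\det V=1$.
\end{enumerate}
In particular, for odd $p$, every torsion-free compact open subgroup of a connected reductive group over $\Q_p$ satisfies untwisted Poincar\'e duality in K-theory.
\end{theorem}

Part 2 has the same shape as the theorem of Atiyah--Bott--Shapiro \cite{ABS}, with $\tau$ in place of $W_3$. The part of the spinor module is taken by the theta line bundle on the ``torus'' $B\Z_p^{2g}$.

\begin{remark}
These results are more modest than the theorem of \cite{Clausen} on which they rest, and they do not finish the subject. The negative theorems apply at every chromatic height, but the positive one concerns only K-theory. We do not decide whether self-dual representations are orientable in Morava E-theory of height at least $2$, nor which reductive groups are $K$-orientable at $p=2$.
\end{remark}

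There are three ingredients.
\begin{enumerate}
\item Scaling a permutation representation by a $p$-adic unit gives an automorphism of its sphere which detects the Kahn--Priddy transfer (Section \ref{monsec}). This is the source of the obstructions.
\item The transfer lives on $BC_p$. To obtain actual Poincar\'e duality groups we build torsion-free solvable groups which carry any given homology class of $C_p$ (Section \ref{approxsec}).
\item The Heisenberg group gives a twisted line bundle on $B\Z_p^{2g}$ whose integral is a unit (Section \ref{thetasec}).
\end{enumerate}

Several ideas are borrowed. The characteristic classes behind Theorem \ref{B} are the first exotic classes of Gitler--Stasheff \cite{GS}. For $p=2$ the groups of Section \ref{approxsec} are fundamental groups of iterated circle bundles, in the spirit of the flat manifolds with nonzero characteristic classes of \cite{Vasquez}. Rezk's logarithm \cite{Rezk} was applied to orientation problems in \cite{AHR} and to the $p$-adic J-homomorphism in \cite{ClausenJ,ClausenArtin}. The Heisenberg group and its automorphisms go back to Weil \cite{Weil}, and the unit in ingredient 3 is the Euler characteristic of a principal polarization \cite{Mumford}. The conjecture of \cite{Clausen} on the local structure of $p$-adic analytic stacks has been proved by Kaminski \cite{Kaminski}; we will not need it.

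\section{Preliminaries on spheres and Thom classes}

We write $\Sph$ for the $p$-complete sphere and $S^0$ for the usual one. Tensor products are $p$-completed. A \emph{sheaf} on a light condensed anima $X$ means an \'etale sheaf of $p$-complete spectra, in the sense of \cite[\S4, \S7]{Clausen}. On an ordinary anima this is just a local system. Isomorphisms of sheaves can be checked on points, and smoothness and properness of a map can be checked locally on the target. For smooth $f$, the left adjoint of $f^*$ is $f_\natural=f_!(-\otimes f^!\Sph)$.

We use the following results from \cite[\S8, \S10, \S11]{Clausen}.
\begin{enumerate}
\item[(a)] A $d$-dimensional continuous representation $V$ of a $p$-adic Lie group $G$ has an associated invertible sheaf $\Sph^V$ on $BG$, whose stalk is a $d$-sphere. An automorphism of $V$ which preserves a lattice acts on the stalk with degree equal to its determinant.
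\item[(b)] The construction $V\mapsto\Sph^V$ commutes with pullback and is symmetric monoidal. It refines to a map of spectra $J:K(\Q_p)\to\mathrm{pic}(\Sph)$.
\item[(c)] Let $L\subset V$ be a $G$-stable lattice. The projection $q:B(L\rtimes G)\to BG$ is smooth and proper, and $q^!\Sph$ restricts to $\Sph^V$ along the zero section.
\item[(d)] If $G$ is compact and torsion-free, then $f:BG\to\ast$ is smooth and proper, and $f_\natural\simeq f_*(-\otimes\Sph^{\ad})$.
\end{enumerate}

\begin{definition}
Let $R$ be a $p$-complete homotopy ring spectrum, and $\cL$ an invertible sheaf whose stalks are $d$-spheres. A \emph{Thom class} is a map $\cL\to\Sigma^dR$ which on each stalk gives a unit of $\pi_0R$. If one exists we call $\cL$ \emph{$R$-orientable}. We call $G$ $R$-orientable if $\Sph^{-\ad}$ is.
\end{definition}

Let $G$ be torsion-free and compact of dimension $d$. For a spectrum $R$ put $R_*(BG)=\pi_*(R\otimes f_\natural\Sph)$. By (d) we have
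\begin{equation}\label{duality}
R_d(BG)\simeq[\Sph^{-\ad},\Sigma^{-d}R],
\end{equation}
naturally in $R$. A Thom class gives $R_*(BG)\simeq R^{d-*}(BG)$. If $G$ is orientable, then a generator $[G]$ of $H_d(G;\F_p)$ corresponds under \eqref{duality} to a Thom class with $\F_p$-coefficients.

\section{Monodromy and the transfer}\label{monsec}

Let $Y$ be an anima and $\cL$ an invertible local system on $S^1\times Y$. Going around the circle gives an automorphism of the restriction $\cL_0$ of $\cL$ to $Y$. As $\cL_0$ is invertible, this automorphism is multiplication by a unit in $p$-complete stable cohomotopy,
$$\mu(\cL)\in\Sph^0(Y)^\times.$$
The invariant $\mu$ is natural in $Y$ and multiplicative under tensor products.

\begin{lemma}\label{monodromy}
If $\cL$ is $R$-orientable, then $\mu(\cL)$ maps to $1$ in $R^0(Y)$.
\end{lemma}
\begin{proof}
Let $U_0$ be the restriction to $Y$ of a Thom class. Since $U_0$ extends over $S^1\times Y$, we have $\mu(\cL)\cdot U_0=U_0$. Multiplication by $U_0$ is a map of local systems $R\to\underline{\mathrm{Hom}}(\cL_0,\Sigma^dR)$ which is an isomorphism on stalks. It is therefore injective on $R^0(Y)$, and the claim follows.
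\end{proof}

Let $t\in\Sph^0(BC_p)$ be the transfer of $1$ from the trivial subgroup. Then $t-p$ is the Kahn--Priddy map \cite{KP}. Let $\rho=\Q_p[C_p]$. Fix an integer $k\equiv1\pmod p$, and let $\chi$ be the character of $\Z$, or of $\Z_p$, sending $1$ to $k$.

\begin{proposition}\label{scaling}
For the representation $W=(\chi\otimes\rho)\oplus\chi^{-p}$ of $\Z\times C_p$, we have
$$\mu(\Sph^W)=1+\frac{k^p-k}{p\,k^p}\,(t-p)\in\Sph^0(BC_p).$$
\end{proposition}
\begin{proof}
By (a), $\Sph^{\Q_p}$ is a $p$-complete circle on which the scalar $k$ acts with degree $k$. By (b), $\Sph^\rho$ is the $p$-th tensor power of this circle with the permutation action, and the scalar $k$ acts by the $p$-th smash power of a map of degree $k$.

This is a $C_p$-equivariant self-map of the real regular representation sphere. It has degree $k^p$, and it has degree $k$ on the fixed circle. Its class in the Burnside ring \cite{Segal} is therefore $k+\frac{k^p-k}{p}[C_p]$, so
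$$\mu(\Sph^{\chi\otimes\rho})=k+\frac{k^p-k}{p}\,t.$$
The sphere of $\chi^{-p}$ is pulled back from $S^1$, so its monodromy is the constant $k^{-p}$. Multiplying the two gives the formula.
\end{proof}

\begin{remark}
For $k=1+p$ the coefficient $(k^p-k)/pk^p$ is a $p$-adic unit. For odd $p$, on the other hand, it vanishes when $k=\pm1$, and these are the only scalars by which a real orthogonal representation could be rescaled.
\end{remark}

\section{Torsion-free approximations to $BC_p$}\label{approxsec}

Let $\Lambda$ be $\Z$ or $\Z_p$, and let $I\subset\Lambda[C_p]$ be the augmentation ideal. We identify $C_p$ with $I/I^2$ by $g\mapsto g-1$, and fix a generator $\sigma\in C_p$. Define groups $\Gamma_m(\Lambda)$ with homomorphisms $\epsilon_m:\Gamma_m(\Lambda)\to C_p$ by induction, starting from $\Gamma_0=1$.
\begin{enumerate}
\item For even $m$, put $\Gamma_{m+1}=\Gamma_m\times\Lambda$ and $\epsilon_{m+1}(g,a)=\epsilon_m(g)\sigma^a$.
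\item For odd $m$, put $\Gamma_{m+1}=I\rtimes\Gamma_m$, with $\Gamma_m$ acting through $\epsilon_m$, and $\epsilon_{m+1}(v,g)=v\bmod I^2$.
\end{enumerate}
These groups are torsion-free and solvable, and $\epsilon_m$ is onto for $m\geq1$. Moreover $\Gamma_m(\Z_p)$ is a pro-$p$ Lie group containing $\Gamma_m(\Z)$, compatibly with $\epsilon_m$.

\begin{lemma}\label{approx}
The map $\epsilon_m:H_m(\Gamma_m(\Z);\F_p)\to H_m(C_p;\F_p)$ is surjective.
\end{lemma}
\begin{proof}
We pass from $m$ to $m+1$, with $\F_p$-coefficients throughout. For even $m$, the Pontryagin product $H_m(C_p)\otimes H_1(C_p)\to H_{m+1}(C_p)$ is surjective, and this is all we need.

Let $m$ be odd. Write $\Gamma=\Gamma_m(\Z)$ and $\epsilon=\epsilon_m$, and let $N$ be the kernel of $\epsilon$. Let $\Theta$ be the graph with two vertices $v_0,v_1$ fixed by $C_p$, joined by $p$ freely permuted edges. Then
$$\Theta_{h\Gamma}=B(\Gamma\ast_N\Gamma),\qquad \Theta_{hC_p}=BC_p\vee BC_p.$$
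The two homomorphisms $\Gamma\to I\rtimes\Gamma$ given by $g\mapsto(0,g)$ and $g\mapsto(\epsilon(g)-1,g)$ agree on $N$. They define a map $\Gamma\ast_N\Gamma\to\Gamma_{m+1}$. Its composite with $\epsilon_{m+1}$ is trivial on the first factor and equal to $\epsilon$ on the second. It therefore suffices to show that
$$\Theta_{h\Gamma}\to BC_p\vee BC_p\to BC_p$$
is surjective on $H_{m+1}$, where the second map collapses the summand belonging to $v_0$.

The sum of the edges of $\Theta$ is an invariant cycle modulo $p$. It defines a map $H_m(\Gamma)\to H_{m+1}(\Theta_{h\Gamma})$, natural in the group $\Gamma$ over $C_p$. By the inductive hypothesis we are reduced to showing that
$$H_m(C_p)\to H_{m+1}\big(\Theta_{hC_p},\{v_0\}_{hC_p}\big)\simeq H_{m+1}(C_p)$$
is an isomorphism.

The chain complex of the pair $(\Theta,v_0)$ is $\F_p[C_p]\to\F_p$, which is equivalent to $(I/p)[1]$. Under this equivalence our map is induced by the inclusion $\F_p\to I/p$ of the norm element. For odd $m$, the group $H_m(C_p;M)$ is the quotient of $M^{C_p}$ by the image of the norm. The norm acts by zero on both $\F_p$ and $I/p$, and the inclusion identifies their invariants. This finishes the proof.
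\end{proof}

Let $x\in H^2(C_p;\F_p)$ be the reduction of the first Chern class of a faithful character. The lemma says in particular that $x^j$ pulls back to a nonzero class on $\Gamma_{2j}(\Z)$.

\section{Groups with no orientation}

Fix $m\geq1$ and $k\equiv1\pmod p$. Put $Q=\Z_p\times\Gamma_m(\Z_p)$. It acts on the representation $W$ of Proposition \ref{scaling} through $\mathrm{id}\times\epsilon_m$. Let $\delta$ be the character $(\det\rho\cdot\det\mathrm{Ad})^{-1}$ of $\Gamma_m(\Z_p)$, viewed as a character of $Q$ which is trivial on $\Z_p$. Let $L\subset W\oplus\delta$ be the standard lattice.

\begin{definition}
Set $G(m,k)=L\rtimes Q$.
\end{definition}

This is a torsion-free solvable pro-$p$ Lie group. The subgroup $L$ acts unipotently on its Lie algebra. As a representation of $Q$, the Lie algebra is $W\oplus\delta\oplus\mathrm{Lie}(Q)$, which has determinant $1$. So $G(m,k)$ is orientable.

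Put $Y=B\Gamma_m(\Z)$. The subgroup $\Z\times\Gamma_m(\Z)\subset Q$ gives a map $S^1\times Y\to BG(m,k)$. The factor $\Z$ acts trivially on $\delta\oplus\mathrm{Lie}(Q)$. Hence by Proposition \ref{scaling}, the pullback of $\Sph^{\ad}$ to $S^1\times Y$ has monodromy
\begin{equation}\label{mu}
\mu=1+\frac{k^p-k}{p\,k^p}\,\epsilon_m^*(t-p)\in\Sph^0(Y).
\end{equation}
The pullback of $\Sph^{-\ad}$ has monodromy $\mu^{-1}$.

\begin{proof}[Proof of Theorem \ref{A}]
Take $G=G(2p^n-2,\,1+p)$. The coefficient in \eqref{mu} is a unit. By Lemma \ref{monodromy}, $G$ can be $R$-orientable only if $\epsilon_m^*(t-p)$ vanishes in $R^0(Y)$.

Let $k(n)$ be connective Morava K-theory, and let $P=\tau_{\leq2p^n-2}k(n)$. This is a ring spectrum, and it sits in a fiber sequence
$$\Sigma^{2p^n-2}H\F_p\to P\to H\F_p\xrightarrow{\ Q_n\ }\Sigma^{2p^n-1}H\F_p.$$
In particular $H^{2p^n-2}(Y;\F_p)$ injects into $P^0(Y)$. In a complex oriented theory the transfer $t$ is $[p](x)/x$, by \cite{Quillen}. In $k(n)^0(BC_p)$ this gives $t-p=v_nx^{p^n-1}$. The image of $\epsilon_m^*(t-p)$ in $P^0(Y)$ is therefore $\epsilon_m^*x^{p^n-1}$, which is nonzero by Lemma \ref{approx}. So $G$ is not $P$-orientable.

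By \eqref{duality}, a lift of $[G]$ to $P_d(BG)$ would be a Thom class with coefficients in $P$. There is thus no such lift, that is, $Q_n[G]\neq0$ in homology. Dualizing gives part 1.

For part 2, the class $\epsilon_m^*(t-p)$ is nonzero in $k(n)^0(Y)$. This group equals $K(n)^0(Y)$, because $\Sigma^\infty_+Y$ is connective. If $K(n)\otimes R\neq0$, then the unit $K(n)\to K(n)\otimes R$ is a split injection of $K(n)$-modules. So our class is nonzero in $(K(n)\otimes R)^0(Y)$, and a fortiori in $R^0(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} for odd $p$]
Take the group $G$ of Theorem \ref{A} for $n=1$, and let $P$ be as above. Let $g:M\to BG$ be a map from a closed oriented topological $d$-manifold. By Sullivan's theorem \cite{Sullivan,MM}, the fundamental class of $M$ lifts to $ko[1/2]$-homology, and hence to $P_d(M)$. So $g_*[M]$ lifts to $P_d(BG)$. Since $[G]$ does not lift, $g_*[M]=0$ in $H_d(G;\F_p)$.

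If a map from a closed oriented manifold were an isomorphism on $\F_p$-cohomology, then the manifold would have dimension $d$ and the degree would be nonzero. So no such map exists.
\end{proof}

At the prime $2$, manifolds can fail to be $K$-orientable, so we need a finer invariant. Let $SG$ be the space of degree one stable self-maps of spheres. The space $G/Top$ is simply connected, and $\eta^2\in\pi_2SG$ maps to the generator of $\pi_2(G/Top)=\Z/2$; see \cite{MM}. We get an infinite loop map
$$e:BSG\to B(G/Top)\to K(\Z/2,3),$$
which vanishes on topological bundles. It factors through the $2$-completion of a Postnikov stage of $BSG$. That completion is $\pi$-finite, so it is discrete as a condensed anima. Hence $e$ assigns a natural, additive class in $H^3(-;\F_2)$ to any $\Z_2$-oriented invertible sheaf on $BG$ or on an ordinary anima.

\begin{proof}[Proof of Theorem \ref{B} for $p=2$]
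Take $G=G(2,5)$. We first show that $e(\Sph^{\ad})\neq0$ in $H^3(G;\F_2)$.

By additivity, the component of this class along $H^1(S^1)\otimes H^2(Y)$ is $(\Omega e)(\mu)$. By \eqref{mu}, $\mu$ is pulled back from the unit $1+\frac25(t-2)$ on $BC_2$. The reduced stable cohomotopy of $\mathbb{RP}^2$ in degree $0$ is $\Z/4$. It is generated by $t-2$, and twice this generator is $\eta^2$ on the top cell. Thus $(\Omega e)(1+\frac25(t-2))$ is nonzero on $\mathbb{RP}^2$, so it equals $x\in H^2(C_2;\F_2)$. Its pullback to $Y$ is nonzero by Lemma \ref{approx}.

Now suppose $g:M\to BG$ is an isomorphism on $\F_2$-cohomology. Then $M$ is connected of dimension $d$. Put $\nu=\Sph^{-\ad}$. By the Thom isomorphism, the map from the Thom spectrum of $g^*\nu$ to $f_\natural\nu\simeq f_*\Sph$ is an isomorphism on $\F_2$-cohomology. Both spectra are bounded below modulo $2$, the second because $G$ has finite cohomological dimension. So this map is a $2$-adic equivalence.

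By Atiyah duality for $M$, the unit of $f_*\Sph$ now gives a section of $\Sph^{TM}\otimes g^*\nu$ over $M$. Its image in $H^0(M;\F_2)$ is nonzero, so it is a trivialization. Therefore $g^*\Sph^{\ad}\simeq\Sph^{TM}$, and $g^*e(\Sph^{\ad})=0$. This contradicts the injectivity of $g^*$.
\end{proof}

\section{Connective covers}

The obstruction above came from the unit $1+p\in K_1(\Z_p)$. We now move it up the Postnikov tower by composing with $v_1$-periodic classes.

We use the following result of Rezk \cite{Rezk}. For a $K(1)$-local $E_\infty$-ring $R$ there is a map of spectra $\ell:\gl_1R\to R$, which sends an integer $k\equiv 1\pmod p$ to $\frac{p-1}{p}\log k$. For $k=1+p$ this number has valuation $0$ when $p$ is odd and valuation $1$ when $p=2$.

\begin{proof}[Proof of Theorem \ref{C}]
We may replace $R$ by $L_{K(1)}R$. Let $v:\Sigma^qS^0/p^2\to S^0/p^2$ be a $K(1)$-equivalence with $q>0$ (see \cite{Adams}). For large $j$, consider the composite
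$$\alpha:\Sigma^{jq-1}S^0/p^2\xrightarrow{\ v^j\ }\Sigma^{-1}S^0/p^2\to S^0,$$
where the second map projects onto the top cell. The source of $\alpha$ is the suspension spectrum of a highly connected Moore space $Y$.

Compose $\Sigma\alpha$ with the class $k=1+p\in\pi_1K(\Z_p)$. We obtain a map
$$S^1\times Y\to\Sigma Y\to BGL_\infty(\Z_p)^+,$$
which lifts to any given connective cover once $j$ is large enough. By (a) and (b), the monodromy $\mu$ of the resulting local system is the class
$$\Sigma^\infty Y\xrightarrow{\ \alpha\ }S^0\xrightarrow{\ k\ }\gl_1\Sph.$$

Suppose that there is a Thom class on the cover. By Lemma \ref{monodromy}, $\mu$ becomes trivial in $\gl_1R$. Applying $\ell$ gives $\ell(k)\circ\alpha=0$. As $v$ is a $K(1)$-equivalence, already the composite
$$\Sigma^{-1}S^0/p^2\to S^0\xrightarrow{\ \ell(k)\ }R$$
vanishes. This means that $\ell(k)\in p^2\pi_0R$. Hence $p\in p^2\pi_0R$, and so $p=0$ in $\pi_0R$ by $p$-completeness.

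But $\pi_0R$ carries the power operation $\theta$, which satisfies $\theta(0)=0$ and $\theta(p)=1-p^{p-1}$. It follows that $1=0$, a contradiction.
\end{proof}

\section{Theta classes}\label{thetasec}

We first set up twisted K-theory for \'etale sheaves. Let $\mathbf K$ be the light condensed $E_\infty$-ring $S\mapsto\Gamma(S;K)$. Its homotopy sheaves are $\Z_p$ in even degrees and zero in odd degrees. So $\tau_{\geq1}\gl_1\mathbf K$ is $p$-complete, and the map $\Sigma^2\Z\to\gl_1KU$ given by complex line bundles extends to
\begin{equation}\label{lines}
\Sigma^2\Z_p\to\tau_{\geq1}\gl_1\mathbf K.
\end{equation}
This is an isomorphism on the lowest homotopy sheaf, so it is a split injection. Delooping it and using descent, a map $\tau:X\to B^3\Z_p$ determines an invertible sheaf of $K$-modules $K^\tau$ on $X$. A nullhomotopy of $\tau$ trivializes $K^\tau$.

\begin{lemma}\label{twists}
Let $G$ be a compact $p$-adic Lie group.
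\begin{enumerate}
\item Invertible sheaves of $K$-modules on $BG$ with stalk $K$, such that $G$ acts trivially on $\pi_0$ of the stalk, are classified by $H^1(BG;\tau_{\geq1}\gl_1\mathbf K)$.
\item For $\tau\in H^3(G;\Z_p)$, the sheaf $K^\tau$ is trivial if and only if $\tau=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A sheaf of $K$-modules with stalk $K$ becomes trivial on the cover $\ast\to BG$. So these sheaves are classified by $H^1(BG;\gl_1\mathbf K)$. Consider the exact sequence
$$H^0(\gl_1\mathbf K)\to H^0(\Z_p^\times)\to H^1(\tau_{\geq1}\gl_1\mathbf K)\to H^1(\gl_1\mathbf K)\to H^1(\Z_p^\times)$$
for the cohomology of $BG$. The first map is onto because constants lift, and the last map records the action on $\pi_0$. This proves 1. Part 2 follows because \eqref{lines} is split.
\end{proof}

Now let $L$ be a free $\Z_p$-module of rank $2g$ with a perfect alternating form $\omega$. Put $V=L[1/p]$ and $X=BSp(L)$. Choose a bilinear form $b$ on $L$ with $b(x,y)-b(y,x)=\omega(x,y)$. The \emph{Heisenberg group} $H$ is $\Z_p\times L$ with the multiplication
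$$(r,x)(s,y)=(r+s+b(x,y),\,x+y).$$
Let $A$ be the profinite group of continuous automorphisms of $H$ which fix the center $\Z_p$ pointwise.

\begin{lemma}
Conjugation gives an exact sequence
$$1\to\Z_p\to H\to A\to Sp(L)\to1.$$
\end{lemma}
\begin{proof}
Elements of $A$ preserve the commutator pairing $\omega$, so $A$ maps to $Sp(L)$. The kernel is $\mathrm{Hom}(L,\Z_p)$. It consists exactly of the inner automorphisms, because $\omega$ is perfect.

For surjectivity, let $\gamma\in Sp(L)$. The form $\beta(x,y)=b(\gamma x,\gamma y)-b(x,y)$ is symmetric. In coordinates, put
$$\phi(x)=\sum_{i<j}\beta_{ij}x_ix_j+\sum_i\beta_{ii}\binom{x_i}{2}.$$
Then $\phi(x+y)-\phi(x)-\phi(y)=\beta(x,y)$, so $(r,x)\mapsto(r+\phi(x),\gamma x)$ is a lift of $\gamma$.
\end{proof}

Thus $H\to A$ is a crossed module. Its classifying stack $\mathcal Y$ has $\pi_1=Sp(L)$ and $\pi_2=\Z_p$, with trivial action. So $\mathcal Y$ is the fiber of a map
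$$\tau:X\to B^3\Z_p.$$
There is a fiber sequence $BH\to BA\to\mathcal Y$. Write $T=BA$, and let $q:T\to X$ be the projection. The map $T\to\mathcal Y$ is a nullhomotopy of $q^*\tau$. On fibers over the base point of $X$ it is the map $BL\to B^2\Z_p$ classifying $H$. Its class in $H^2(L;\Z_p)=\Lambda^2L^*$ is $\pm\omega$.

\begin{theorem}\label{theta}
There is an isomorphism $K\otimes\Sph^V\simeq K^\tau$ of sheaves of $K$-modules on $BSp(L)$.
\end{theorem}
\begin{proof}
The pullback of $q$ along the cover $\ast\to X$ is $BL\to\ast$. So $q$ is smooth and proper.

Let $\pi:T\times_XT\to T$ be the first projection and $\Delta$ the diagonal. By base change, $q^!\Sph\simeq\Delta^*\pi^!\Sph$. The pair $(\pi,\Delta)$ is the relative classifying stack of $\ker(A\to Sp(L))=L$, with its zero section. Here $A$ acts on $L$ by conjugation, and this is the standard action through $Sp(L)$. By (c) we conclude that $q^!\Sph\simeq q^*\Sph^V$. The unit of the adjunction $(q^*,q_*)$ therefore gives a \emph{fundamental class}
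$$\Sph^V\to q_*q^*\Sph^V\simeq q_\natural\Sph.$$

The nullhomotopy of $q^*\tau$ gives a section $\Sph\to q^*K^\tau$, or equivalently a map $q_\natural\Sph\to K^\tau$. Composing, we obtain
$$U:\Sph^V\to q_\natural\Sph\to K^\tau.$$
It remains to check that the $K$-linear extension of $U$ is an isomorphism, and we can do that at the base point of $X$.

A symplectic basis of $L$ identifies the stalk of $q_\natural\Sph$ with the $p$-completed suspension spectrum of the torus $B\Z^{2g}$. The first map in $U$ then represents a generator of $H_{2g}(B\Z^{2g};\Z_p)$, by Poincar\'e duality. The second map is the K-theory class of the line bundle with first Chern class $\pm\omega$.

So $U$ is an element of $\pi_{2g}K\simeq\Z_p$, and we can compute it with the Chern character. Up to a unit, it is
$$\int_{B\Z^{2g}}e^{\pm\omega}=\pm\int_{B\Z^{2g}}\frac{\omega^g}{g!}=\pm1.$$
This is a generator, as required.
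\end{proof}

\begin{example}\label{splitting}
If $G\to Sp(L)$ lifts to $A$, then $\tau$ vanishes on $BG$, because it vanishes on $T$. This happens whenever $G$ preserves $b$. Here are the two basic cases.
\begin{enumerate}
\item If $p$ is odd, we can take $b=\omega/2$ and $G=Sp(L)$.
\item If $L=L_0\oplus L_0^*$, we can take $b((x,\xi),(y,\eta))=\xi(y)$ and $G=GL(L_0)$, for any $p$.
\end{enumerate}
In the second case the line bundle in the proof is the Poincar\'e bundle on the product of a torus and its dual.
\end{example}

\section{Self-dual representations}

\begin{proof}[Proof of Theorem \ref{D}]
Since $G$ is compact, it preserves a lattice $L_0\subset V$. By Theorem \ref{theta} and Example \ref{splitting}, $K\otimes\Sph^{V\oplus V^*}\simeq K$. With Bott periodicity this proves part 1.

For part 2, pull back Theorem \ref{theta} to $BG$ and apply Lemma \ref{twists}. To see that $2\tau=0$, note that $V\simeq V^*$. Hence
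$$K^{2\tau}\simeq K\otimes\Sph^{V\oplus V}\simeq K\otimes\Sph^{V\oplus V^*}\simeq K,$$
and Lemma \ref{twists} applies again.

For part 3, let $d=\dim V$ and $\cL=\Sigma^{-d}K\otimes\Sph^V$. By (a), $G$ acts on $\pi_0$ of the stalk of $\cL$ through $\det V$. So the condition $\det V=1$ is necessary. If it holds, then $\cL$ is classified by an element of $H^1(BG;\tau_{\geq1}\gl_1\mathbf K)$. This element is killed by $2$, by part 1 and self-duality. But $2$ acts invertibly on $\tau_{\geq1}\gl_1\mathbf K$ when $p$ is odd. So $\cL$ is trivial.

Finally, let $G$ be a compact open subgroup of a connected reductive group over $\Q_p$. The adjoint representation has determinant $1$. It is also self-dual: use the Killing form on the derived subalgebra, and any nondegenerate form on the center, where $G$ acts trivially. So for odd $p$, part 3 shows that $\Sph^{\ad}$ is $K$-orientable, and then so is its inverse. If $G$ is torsion-free of dimension $d$, we obtain $K_*(BG)\simeq K^{d-*}(BG)$.
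\end{proof}

\begin{example}
For odd $p$ and any height $n$, every open subgroup of the Morava stabilizer group $\mathcal O_n^\times$ is $K$-orientable. If $p-1$ does not divide $n$, then the Sylow pro-$p$ subgroup of $\mathcal O_n^\times$ is torsion-free, so its K-theory satisfies Poincar\'e duality in dimension $n^2$.
\end{example}

\begin{remark}
The two halves of the paper fit together as follows. Replacing $W$ by $W^*$ in Proposition \ref{scaling} replaces $k$ by $k^{-1}$, which inverts the monodromy. So the obstruction of Section \ref{monsec} cancels on $W\oplus W^*$, as Theorem \ref{D} says it must in K-theory.
\end{remark}

\end{document}
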